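\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Bistability or Oscillation in Reversible Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every multistationary reversible mass-action network admits either two
exponentially stable positive steady states in one compatibility class, or a Hopf bifurcation
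and a nonconstant periodic orbit. There is no restriction on the size, molecularity, deficiency
or conservation laws of the network. More generally, the result holds for every endotactic
network whose reversible reactions span the stoichiometric subspace. The second alternative
cannot be removed: we construct a multistationary reversible network with two species in which,
whenever there is more than one steady state, every steady state is unstable. We also give a
sufficient condition for bistability that can be read from the reactions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A reaction network can act as a switch if it has two stable steady states for the same rate
constants. Most of the theory aimed at this property, called bistability, actually decides a
weaker one, multistationarity, which asks for two steady states regardless of their stability.
Multistationarity can often be detected from the sign of one determinant \cite{CFMW,CHW}.
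Stability is usually checked through a sequence of Hurwitz determinants, and these quickly
become too large to handle. It is therefore important to know what multistationarity alone
says about the dynamics. After proving bistability for the sequestration networks, Tang and
Wang \cite{TW} asked for conditions under which a network with several nondegenerate steady
states also admits several stable ones.

Earlier answers concern special families. These include sequestration networks \cite{TW},
certain fewnomial networks \cite{FH}, networks of rank one \cite{TZ1}, networks with two
reactions \cite{LTZ}, and networks whose Hurwitz determinants can be controlled symbolically
after a reduction \cite{TF}. Tang and Zhang \cite{TZ2} recently found that, among the quadratic
zero-one networks with three species, six reactions and rank three, $375$ admit three steady
states and $373$ of these are bistable. Bistability can also be lifted from a small network to
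suitable larger ones \cite{BP,JS}.

Here we consider all reversible networks. More generally, we consider all endotactic networks
that are \emph{reversibly spanned}, meaning that their reversible reactions span the
stoichiometric subspace. We obtain the following results.
\begin{enumerate}[(I)]
\item If such a network is multistationary, then it is bistable, or it admits a Hopf
bifurcation and a periodic orbit (Theorem~\ref{thm:main}). In particular, multistationarity
and bistability are equivalent whenever Hopf bifurcations can be excluded
(Corollary~\ref{cor:equiv}).
\item When there are no conservation laws, a separation condition on two reversible reactions
guarantees bistability, whatever the remaining reactions are (Theorem~\ref{thm:test}).
\item There is a reversible network with two species and four reversible reactions that admits
three nondegenerate steady states, but has no stable steady state whenever it has more than
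one steady state (Theorem~\ref{thm:example}).
\end{enumerate}

Degree theory is the standard way to pass from one steady state with the ``wrong'' Jacobian
sign to two further steady states with the ``right'' sign \cite{CFMW,CHW}. It does not exclude
an even number of positive eigenvalues at those two states. Our main step removes this
obstruction. We make as many reversible reactions fast as possible while keeping a steady state
with the wrong sign. By maximality, each of the two other steady states can then be deformed to
a stable one without ever meeting a zero eigenvalue (Lemma~\ref{lm:two}). So each of them is
either stable already or passes through a Hopf bifurcation.

Several ingredients come from earlier work. Fast reversible reactions are a basic tool in
inheritance theory \cite{BP,JS}. Our maximal choice is analogous to the choice of minimal
unstable submatrices by Vassena and Stadler \cite{VS}. Our bound on steady states uses limit
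directions in logarithmic coordinates, as in \cite{GMS}; for the existence of steady states of
weakly reversible networks, see \cite{Boros}. Periodic orbits are obtained from a path of
invertible Jacobian matrices by global Hopf bifurcation \cite{CMY,Fiedler}, following Vassena
\cite{V}. The closest statement that we know is due to Blokhuis, Stadler and Vassena
\cite{BSV}, who show that instability leads to oscillation when multistationarity is excluded.
Result (I) concerns the opposite case, in which zero eigenvalues do occur.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:crit} gives a criterion for
bistability or oscillation. The main results are stated in Section~\ref{sec:main} and proved
in Section~\ref{sec:proof}. Section~\ref{sec:sum} contains a summary and open questions.

\section{Reaction networks}\label{sec:pre}

A \emph{reaction network} $G$ on species $X_1,\dots,X_s$ is a finite set of reactions
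$\alpha_j\to\beta_j$, $j=1,\dots,m$, with $\alpha_j\ne\beta_j$ in $\mathbb Z^s_{\ge0}$. The
\emph{reaction vectors} $\nu_j=\beta_j-\alpha_j$ span the \emph{stoichiometric subspace} $S$,
whose dimension $d$ is the \emph{rank} of $G$. For a vector $r\in\R^m_{>0}$ of rate constants,
the mass-action system is
\begin{equation}\label{eq:sys}
\dot x~=~f(r,x)~:=~\sum_{j=1}^m r_j\,x^{\alpha_j}\,\nu_j,\qquad x\in\R^s_{>0}.
\end{equation}
Its trajectories lie in the \emph{compatibility classes} $\PP=(z+S)\cap\R^s_{>0}$, where
$z\in\R^s_{>0}$. Logarithms and quotients of vectors are taken coordinatewise. We write
\[
L(r,x)~:=~-\Jac_x f(r,x)\big|_S\colon S\to S .
\]

A \emph{steady state} is a point $x\in\R^s_{>0}$ with $f(r,x)=0$. It is \emph{nondegenerate}
if $\det L(r,x)\neq0$, and \emph{hyperbolic} if $L(r,x)$ has no eigenvalue on the imaginary
axis. We call it \emph{stable} if all eigenvalues of $L(r,x)$ have positive real part, and
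\emph{unstable} if some eigenvalue has negative real part. A stable steady state is locally
exponentially stable in its class, and an unstable one is not Liapunov stable. The network is
\emph{multistationary} (respectively, \emph{bistable}) if, for some $r$, some class contains
two steady states (respectively, two stable steady states). By the implicit function theorem,
a bistable network is bistable on a nonempty open set of rate constants and classes.

A network is \emph{reversible} if it contains the reverse of each of its reactions, and
\emph{weakly reversible} if each reaction lies on a directed cycle of reactions. It is
\emph{endotactic} if, for every $w\in\R^s$ and every reaction $j$ with $w\cdot\nu_j>0$, there
is a reaction $l$ such that
\begin{equation}\label{eq:endo}
w\cdot\nu_l<0\qquad\text{and}\qquad w\cdot\alpha_l>w\cdot\alpha_j .
\end{equation}
A reversible network is endotactic, since we may take $l$ to be the reverse of $j$. Weakly
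reversible networks are also endotactic \cite{CNP,GMS}.

Let $E$ be the set of pairs of mutually reverse reactions in $G$. For $e\in E$, we choose an
orientation, write the pair as $\alpha_e\rightleftharpoons\beta_e$, and put
$\nu_e=\beta_e-\alpha_e$. We say that $G$ is \emph{reversibly spanned} if the vectors $\nu_e$,
$e\in E$, span $S$. This holds for every reversible network, and for every fully open network
(one that contains $0\rightleftharpoons X_i$ for all $i$).

\section{A criterion for bistability or oscillation}\label{sec:crit}

In this section, $G$ is reversibly spanned. For $x\in\R^s_{>0}$, give $S$ the inner product
$\langle\xi,\zeta\rangle_x=\sum_i\xi_i\zeta_i/x_i$, and define operators on $S$ by
\[
\Pi^x_e\,\xi~=~\langle\nu_e,\xi\rangle_x\,\nu_e,\qquad \Pi^x~=~\sum_{e\in E}\Pi^x_e .
\]
Each $\Pi^x_e$ is self-adjoint, positive semidefinite and of rank one. The sum $\Pi^x$ is
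positive definite. For $z\in\R^s_{>0}$ and $e\in E$, put
\[
h^z_e(x)~=~(x/z)^{\alpha_e}-(x/z)^{\beta_e}.
\]
Then $h^z_e(x)$ has the sign of $-\nu_e\cdot\log(x/z)$, and
\begin{equation}\label{eq:dh}
Dh^z_e(x)\,\xi~=~h^z_e(x)\,\langle\alpha_e,\xi\rangle_x-(x/z)^{\beta_e}\langle\nu_e,\xi\rangle_x ,
\end{equation}
where $\langle\cdot,\cdot\rangle_x$ is extended to $\R^s$ by the same formula.

Adding $tz^{-\alpha_e}$ and $tz^{-\beta_e}$ to the forward and backward rate constants of $e$
adds the term $t\,h^z_e(x)\nu_e$ to \eqref{eq:sys}. Let $b^z\in\R^m_{\ge0}$ be the increment
that does this with $t=1$ for all $e\in E$. If $z$ is a steady state for $r$, then it is a
steady state for $r+tb^z$, and \eqref{eq:dh} gives
\begin{equation}\label{eq:ray}
L(r+tb^z,z)~=~L(r,z)+t\,\Pi^z .
\end{equation}
For large $t$, this operator has positive definite symmetric part, so $z$ is stable.

\begin{definition}\label{def:ff}
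A steady state $z$ for $r$ is \emph{fold-free} if $\det(L(r,z)+t\Pi^z)>0$ for all $t\ge0$. If
$z$ is also hyperbolic and unstable, we call $\{r+tb^z:t\ge0\}$ a \emph{Hopf ray}.
\end{definition}

We use the following consequence of global Hopf bifurcation theory. See \cite{CMY} and
\cite[Theorem 4.7]{Fiedler}; a statement in this form is recorded in \cite[Section 5]{V}.

\begin{theorem}\label{thm:hopf}
Let $\dot u=F(u,t)$, $u\in\R^d$, $t\in[0,t_1]$, be a real analytic family with $F(u_0,t)=0$
and $D_uF(u_0,t)$ invertible for all $t$. Suppose that $u_0$ is hyperbolic at $t=0$ and at
$t=t_1$, with different numbers of eigenvalues of positive real part. Then, for some $t$,
there is a nonconstant periodic orbit.
\end{theorem}

\begin{lemma}\label{lm:hopf}
Let $\{r+tb^z\}$ be a Hopf ray. There is $t_0>0$ such that $z$ is stable for $t>t_0$, and
$L(r+t_0b^z,z)$ has a pair of nonzero purely imaginary eigenvalues. Moreover, for some
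$t\ge0$, the class of $z$ contains a nonconstant periodic orbit.
\end{lemma}

\begin{proof}
Let $t_0$ be the largest $t$ for which $z$ is not stable. At $t_0$ there is an eigenvalue on
the imaginary axis, and it is nonzero because $z$ is fold-free.

Let $\PP$ be the class of $z$. By Birch's theorem \cite{HJ}, the map sending $x\in\PP$ to the
Euclidean orthogonal projection of $\log x$ on $S$ is a bijection $\PP\to S$. Its differential
is positive definite, so it is a real analytic diffeomorphism. Transport \eqref{eq:sys} to $S$
by this map and apply Theorem~\ref{thm:hopf} with $t_1>t_0$.
\end{proof}

\begin{theorem}\label{thm:crit}
If, for some $r$, one class contains two fold-free steady states, then $G$ is bistable or has a
Hopf ray.
\end{theorem}

\begin{proof}
The polynomial $\det(L(r,z)+t\Pi^z)$ has degree $d$ and positive leading coefficient. Hence
being fold-free is an open condition. A fold-free steady state is nondegenerate, so it persists
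in its class, and remains fold-free, under small changes of $r$.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of \eqref{eq:ray}. The product
$\prod_{i\le j}(\lambda_i+\lambda_j)$ is a polynomial in $t$ that is nonzero for large $t$. So
$z$ is hyperbolic for all but finitely many $t$. By an arbitrarily small change of $r$, we can
therefore make the first steady state hyperbolic. By a still smaller change, we can do the same
for the second. If both are now stable, then $G$ is bistable. Otherwise, one of them is
unstable and gives a Hopf ray.
\end{proof}

\section{Reversibly spanned networks and main results}\label{sec:main}

\subsection{Preliminary}

A \emph{flat} of a reversibly spanned network is a subspace $\spn K:=\spn\{\nu_e:e\in K\}$,
where $K\subseteq E$. There are finitely many flats, and they include $0$ and $S$.

\begin{definition}\label{def:minor}
Let $W$ be a flat, let $M$ be an operator on $S$, and let $x\in\R^s_{>0}$. Let $W^\perp$ be
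the orthogonal complement of $W$ in $S$ for $\langle\cdot,\cdot\rangle_x$, and let $Q$ be the
orthogonal projection on $W^\perp$. We define
\[
\Delta_W(M,x)~:=~\det\big(QM|_{W^\perp}\big),\qquad\text{with }\ \Delta_S(M,x):=1 .
\]
The flat $W$ is \emph{critical} if $\Delta_W(L(r,x),x)<0$ for some $r$ and some steady state
$x$ for $r$.
\end{definition}

Note that $\Delta_0(M,x)=\det M$, and that
\begin{equation}\label{eq:inv}
\Delta_W(M+M',x)~=~\Delta_W(M,x)\qquad\text{if the image of $M'$ lies in $W$.}
\end{equation}
One may think of $\Delta_W$ as the Jacobian determinant of the system that remains when
reversible reactions spanning $W$ are infinitely fast.

\subsection{Main results}

\begin{theorem}[Bistability or oscillation]\label{thm:main}
Let $G$ be an endotactic, reversibly spanned network, for instance any reversible network.
If $G$ is multistationary, then it admits three nondegenerate steady states in one class, and
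at least one of the following holds.
\begin{enumerate}[(a)]
\item $G$ is bistable.
\item $G$ has a Hopf ray. In particular, a stable steady state loses stability at a pair of
nonzero purely imaginary eigenvalues, and $G$ admits a nonconstant positive periodic orbit.
\end{enumerate}
\end{theorem}

A \emph{Metzler matrix} is a real square matrix whose off-diagonal entries are nonnegative.

\begin{corollary}\label{cor:equiv}
Let $G$ be endotactic and reversibly spanned. Assume one of the following conditions for all
rate constants:
\begin{enumerate}[(i)]
\item there is no nonconstant positive periodic orbit;
\item no steady state has a nonzero purely imaginary eigenvalue;
\item at every steady state, $\Jac_x f$ is similar to a Metzler matrix.
\end{enumerate}
Then $G$ is multistationary if and only if it is bistable.
\end{corollary}

\begin{example}
Divide the species into two groups. Take any collection of sequestration reactions
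$X_i+X_j\rightleftharpoons0$ between the groups, production reactions
$X_i\rightleftharpoons m_{ij}X_j$ within the groups, and flows $0\rightleftharpoons X_i$.
Changing the signs of the coordinates in one group turns the Jacobian matrix into a Metzler
matrix. So every multistationary network of this form is bistable. The reversible versions of
the odd-order networks in \cite{TW} are the case of a single path of sequestrations closed by
one production reaction.
\end{example}

Theorem~\ref{thm:main} also applies to an arbitrary network, once reverse reactions are taken
into account.

\begin{corollary}\label{cor:rev}
Let $G$ be any network that admits two nondegenerate steady states in one class. The network
obtained by making all reactions of $G$ reversible is bistable or has a Hopf ray. If $G$ is
weakly reversible, it suffices to make reversible any $d$ reactions whose vectors form a basis
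of $S$.
\end{corollary}

The next result gives a case in which alternative (a) always holds.

\begin{theorem}[A test for bistability]\label{thm:test}
Let $G$ be endotactic and reversibly spanned.
\begin{enumerate}[(a)]
\item If $G$ has a critical flat of dimension $d-1$, then $G$ is bistable.
\item Suppose that $S=\R^s$, and let $w\ne0$ be a Euclidean normal vector of a flat of
dimension $s-1$. If there are $e,k\in E$, suitably oriented, with
\begin{equation}\label{eq:sep}
w\cdot\alpha_e~<~w\cdot\beta_e~<~w\cdot\alpha_k~<~w\cdot\beta_k,
\end{equation}
then $G$ is bistable.
\end{enumerate}
\end{theorem}

\begin{example}
Every endotactic network on two species that contains $0\rightleftharpoons X_1$,
$0\rightleftharpoons X_2$ and $2X_1+X_2\rightleftharpoons3X_1$ is bistable. Indeed, for
$w=(1,0)$, condition \eqref{eq:sep} reads $0<1<2<3$.
\end{example}

The Schl\"ogl network $0\rightleftharpoons X$, $2X\rightleftharpoons3X$ is bistable and has no
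periodic orbit, so alternative (a) of Theorem~\ref{thm:main} is needed. To see that (b) is also
needed, consider the following reversible network $G_n$, for a positive integer $n$:
\begin{equation}\label{eq:Gn}
\begin{aligned}
(37n-2)X_1+(54n-3)X_2&~\rightleftharpoons~(9n-2)X_1+(10n-3)X_2,\\
40nX_1+58nX_2&~\rightleftharpoons~92nX_1+138nX_2,\\
44nX_1+64nX_2&~\rightleftharpoons~0,\\
(45n+2)X_1+(66n+3)X_2&~\rightleftharpoons~(65n+2)X_1+(94n+3)X_2 .
\end{aligned}
\end{equation}

\begin{theorem}[Multistationarity without bistability]\label{thm:example}
For every sufficiently large $n$, the network $G_n$ admits three nondegenerate steady states.
For every choice of rate constants for which $G_n$ has more than one steady state, all its
steady states are unstable.
\end{theorem}

\begin{remark}
Rank two is the smallest possible. In a multistationary reversible network of rank one, the
flat $0$ is critical by Lemma~\ref{lm:max} below, so Theorem~\ref{thm:test}(a) applies. Also,
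the union of $N$ copies of $G_n$ on disjoint sets of species admits at least $3^N$
nondegenerate steady states. Again, all its steady states are unstable whenever there is more
than one.
\end{remark}

\section{Proofs of main results}\label{sec:proof}

The proof of Theorem~\ref{thm:main} has three steps.

\underline{First}, we show that the numbers $\Delta_W$ are, up to positive factors, the
coefficients of the Jacobian determinant as a polynomial in the added reversible rates
(Lemmas~\ref{lm:exp} and \ref{lm:dom}).

\underline{Second}, we bound the steady states uniformly in those rates and compute the Brouwer
degree (Lemma~\ref{lm:deg}). It follows that a multistationary network has a critical flat
(Lemma~\ref{lm:max}).

\underline{Finally}, we choose a maximal critical flat and speed up reactions that span it.
This produces two fold-free steady states (Lemma~\ref{lm:two}), and Theorem~\ref{thm:crit}
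applies.

In Sections~\ref{sec:det}--\ref{sec:bi}, the network $G$ is endotactic and reversibly spanned.

\subsection{Determinants and degree}\label{sec:det}

For $t\in\R^E$ and $K\subseteq E$, write $t^K=\prod_{e\in K}t_e$. With the notation of
Definition~\ref{def:minor}, let $\gamma_W(K,x)$ be the Gram determinant of the vectors
$Q\nu_e$, $e\in K$. It is positive if the $\nu_e$, $e\in K$, are linearly independent modulo
$W$, and zero otherwise. For $K=\emptyset$, both $t^K$ and $\gamma_W(K,x)$ equal $1$.

\begin{lemma}\label{lm:exp}
For every flat $W$ and every operator $M$ on $S$,
\begin{equation}\label{eq:exp}
\Delta_W\Big(M+\sum_{e\in E}t_e\Pi^x_e,\;x\Big)
~=~\sum_{K\subseteq E}t^K\,\gamma_W(K,x)\,\Delta_{W+\spn K}(M,x).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $S$, $M$ and $\nu_e$ by $W^\perp$, $QM|_{W^\perp}$ and $Q\nu_e$, we may assume that
$W=0$. Each $\Pi^x_e$ has rank at most one, so the left-hand side is affine in each $t_e$.
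Hence the coefficient of $t^K$ equals the coefficient of $\tau^{|K|}$ in $\det(M+\tau\Pi_K)$,
where $\Pi_K=\sum_{e\in K}\Pi^x_e$.

Let $U=\spn K$. The operator $\Pi_K$ preserves $U$ and vanishes on $U^\perp$. If
$\dim U<|K|$, the coefficient is zero. Otherwise, the decomposition $S=U\oplus U^\perp$ shows
that it equals $\det(\Pi_K|_U)\,\Delta_U(M,x)$. The matrix of $\Pi_K|_U$ in the basis
$(\nu_e)_{e\in K}$ is the Gram matrix, which proves \eqref{eq:exp}.
\end{proof}

\begin{lemma}\label{lm:dom}
Let $I\subseteq E$ index a basis of a flat $W$. Suppose that, as $\epsilon\to0^+$, we have
$x_\epsilon\to x$ in $\R^s_{>0}$, $M_\epsilon\to M$, and $\rho_{e,\epsilon}\to+\infty$ for
$e\in I$. Put $L_\epsilon=M_\epsilon+\sum_{e\in I}\rho_{e,\epsilon}\Pi_e^{x_\epsilon}$. Then
the following hold for all sufficiently small $\epsilon>0$.
\begin{enumerate}[(a)]
\item If $\Delta_W(M,x)\ne0$, then $\det L_\epsilon$ has the same sign as $\Delta_W(M,x)$.
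\item If $\Delta_{W'}(M,x)>0$ for every flat $W'\supseteq W$, then
$\det(L_\epsilon+t\Pi^{x_\epsilon})>0$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expand $\det L_\epsilon$ by \eqref{eq:exp}. Only subsets $K\subseteq I$ contribute, and the
term $K=I$ dominates.

(b) Put $\tau_e=t+\rho_{e,\epsilon}$ for $e\in I$, and $\tau_e=t$ otherwise. By
\eqref{eq:exp},
\[
\det(L_\epsilon+t\Pi^{x_\epsilon})=\sum_K c_K(\epsilon)\,\tau^K,\qquad
c_K(\epsilon)=\gamma_0(K,x_\epsilon)\,\Delta_{\spn K}(M_\epsilon,x_\epsilon),
\]
where $K$ runs over the sets that index linearly independent vectors. Call $K$ \emph{full} if
$\spn K\supseteq W$. For small $\epsilon$, all $c_K(\epsilon)$ are bounded, and those with $K$
full are bounded below by a constant $c>0$.

If $K$ is not full, we can extend it to a full independent set $K'$ by adding at least one
element of $I$. Once all $\rho_{e,\epsilon}\ge1$, this gives
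$\tau^K\le\tau^{K'}/\min_{e\in I}\rho_{e,\epsilon}$. So the determinant is at least
$(c-o(1))\sum_{K\text{ full}}\tau^K$, where $o(1)$ is independent of $t$. The last sum is
positive because it contains $\tau^I$.
\end{proof}

Identify a class $\PP$ with an open subset of $S$ by a translation. If a continuous map
$F\colon\PP\to S$ has a compact zero set, we write $\deg F$ for its Brouwer degree at $0$ on
any bounded open set that contains the zeros and has closure in $\PP$.

\begin{lemma}\label{lm:deg}
Fix $r$, a class $\PP$, and $z\in\PP$. There is a compact set $C\subset\PP$ that contains all
zeros in $\PP$ of all the maps
\begin{equation}\label{eq:fam}
f(r,\cdot)+\sum_{e\in E}t_e\,h^z_e\,\nu_e,\qquad t\in\R^E_{\ge0}.
\end{equation}
Moreover, $\deg(-f(r,\cdot))=1$.
\end{lemma}

\begin{proof}
Suppose that there is no such $C$. Then there are zeros $x^{(i)}\in\PP$ of maps \eqref{eq:fam}
with $|\log x^{(i)}|\to\infty$. We may assume that $\log x^{(i)}/|\log x^{(i)}|$ converges to a
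unit vector $w$.

We claim that $w$ is not orthogonal to $S$. Otherwise, $w\cdot x^{(i)}=w\cdot z$ for all $i$.
A coordinate of $x^{(i)}$ tends to $+\infty$ if the corresponding coordinate of $w$ is
positive, and to $0$ if it is negative. If $w$ has a positive coordinate, then
$w\cdot x^{(i)}\to+\infty$. If it has none, then $w\cdot x^{(i)}\to0$, while $w\cdot z<0$. Both
cases are impossible, and the claim follows.

Thus the sum $w\cdot f(r,x^{(i)})=\sum_jr_j(x^{(i)})^{\alpha_j}(w\cdot\nu_j)$ has a nonzero
term. By \eqref{eq:endo}, each positive term is negligible compared with some negative term as
$i\to\infty$. So the sum is negative for large $i$. Also, $h^z_e(x)$ has the sign of
$-\nu_e\cdot\log(x/z)$, so $(w\cdot\nu_e)h^z_e(x^{(i)})\le0$ for all $e$ and all large $i$.
Hence $x^{(i)}$ is not a zero of any map \eqref{eq:fam}, a contradiction.

Now put $h=\sum_eh^z_e\nu_e$. Every term of
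$\log(x/z)\cdot h(x)=\sum_eh^z_e(x)\,\nu_e\cdot\log(x/z)$ is nonpositive. If $x\in\PP$ and
$h(x)=0$, then all these terms vanish, so $\log(x/z)$ is orthogonal to $S$. Then
$(x-z)\cdot\log(x/z)=0$, which gives $x=z$. Since $-Dh(z)|_S=\Pi^z$, we have $\deg(-h)=1$. The
zeros of $(1-\theta)f(r,\cdot)+\theta h$, for $0\le\theta\le1$, lie in $C\cup\{z\}$. Homotopy
invariance now gives $\deg(-f(r,\cdot))=1$.
\end{proof}

\begin{lemma}\label{lm:max}
If no flat containing the flat $W$ is critical, then $\Delta_W(L(r,x),x)>0$ for every $r$ and
every steady state $x$. Consequently, if $G$ is multistationary, then it has a critical flat.
\end{lemma}

\begin{proof}
For small $\tau>0$, the vector $r'=r-\tau b^x$ is positive, $x$ is a steady state for $r'$, and
$L(r,x)=L(r',x)+\tau\Pi^x$. Apply \eqref{eq:exp} with $M=L(r',x)$. All terms are nonnegative by
hypothesis. If $K$ indexes a basis of $S$ modulo $W$, the corresponding term is positive, since
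$\Delta_S=1$. This proves the first statement.

If there is no critical flat, then $\det L(r,x)>0$ at all steady states. Each steady state then
contributes $+1$ to the degree. By Lemma~\ref{lm:deg}, every class contains exactly one.
\end{proof}

\subsection{Bistability or oscillation}

\begin{lemma}\label{lm:two}
Let $W$ be a critical flat that is maximal under inclusion. Then, for some rate constants, one
class contains at least three nondegenerate steady states, two of which are fold-free. If
$\dim W=d-1$, these two can be taken to be stable.
\end{lemma}

\begin{proof}
Choose $r^0$ and a steady state $z$ with $\Delta_W(L(r^0,z),z)<0$. Let $\PP$ be the class of
$z$, and let $I\subseteq E$ index a basis of $W$. (If $W=0$, then $I$ is empty.) For
$\epsilon>0$, the vector field
\[
f_\epsilon~=~f(r,\cdot)+\frac1\epsilon\sum_{e\in I}h^z_e\,\nu_e
\]
is a mass-action system of $G$. Its steady states in $\PP$ correspond to the zeros
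$(x,\eta)\in\PP\times\R^I$ of
\[
\Psi_{r,\epsilon}(x,\eta)~=~\Big(f(r,x)+\sum_{e\in I}\eta_e\nu_e,\ \
\big(h^z_e(x)-\epsilon\eta_e\big)_{e\in I}\Big)~\in~S\times\R^I .
\]
This map is also defined for $\epsilon=0$.

\smallskip
\emph{Step 1: the choice of $r$.}
Let $(x,\eta)$ be a zero of $\Psi_{r,0}$. By \eqref{eq:dh}, the differential of the second
component is
\[
\xi~\longmapsto~\big(-(x/z)^{\beta_e}\langle\nu_e,\xi\rangle_x\big)_{e\in I}.
\]
It maps $S$ onto $\R^I$, and its kernel is $W^\perp$. So $D\Psi_{r,0}(x,\eta)$ has a nonzero
kernel exactly when $L(r,x)\xi\in W$ for some nonzero $\xi\in W^\perp$. In other words, the
zero is nondegenerate if and only if $\Delta_W(L(r,x),x)\ne0$.

The derivatives of $\Psi_{r,0}$ with respect to $r$ span $S\times\{0\}$. Hence $0$ is a regular
value of $(r,x,\eta)\mapsto\Psi_{r,0}(x,\eta)$. By the parametric form of Sard's theorem, all
zeros of $\Psi_{r,0}$ are nondegenerate for almost every $r$. The point $(z,0)$ is a
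nondegenerate zero of $\Psi_{r^0,0}$, so it persists for $r$ near $r^0$. We can therefore fix
$r$ such that all zeros of $\Psi_{r,0}$ are nondegenerate and at least one has $\Delta_W<0$.
Let $Z$ be the set of these zeros.

\smallskip
\emph{Step 2: the steady states for small $\epsilon$.}
By Lemma~\ref{lm:deg}, the steady states of all the $f_\epsilon$ in $\PP$ lie in one compact
set $C$. At a zero of $\Psi_{r,\epsilon}$, we have $\sum_{e\in I}\eta_e\nu_e=-f(r,x)$. As these
$\nu_e$ are independent, the zeros of all the $\Psi_{r,\epsilon}$, $\epsilon>0$, lie in one
compact subset of $\PP\times\R^I$.

By the implicit function theorem, each $(x,\eta)\in Z$ continues to a locally unique zero
$(x_\epsilon,\eta_\epsilon)$ of $\Psi_{r,\epsilon}$. So $Z$ lies in the same compact set. Being
closed and discrete, it is finite. Conversely, every limit point of zeros of
$\Psi_{r,\epsilon}$ as $\epsilon\to0$ belongs to $Z$. Hence, for small $\epsilon>0$, the points
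$x_\epsilon$ are all the steady states of $f_\epsilon$ in $\PP$, one for each element of $Z$.

\smallskip
\emph{Step 3: the signs.}
Fix $(x,\eta)\in Z$, and put $L_\epsilon=-Df_\epsilon(x_\epsilon)|_S$. By \eqref{eq:dh},
\begin{equation}\label{eq:Leps}
L_\epsilon=M_\epsilon+\frac1\epsilon\sum_{e\in I}(x_\epsilon/z)^{\beta_e}\,\Pi^{x_\epsilon}_e,
\qquad
M_\epsilon=L(r,x_\epsilon)-\sum_{e\in I}(\eta_\epsilon)_e\,
\langle\alpha_e,\cdot\,\rangle_{x_\epsilon}\,\nu_e .
\end{equation}
The operators $M_\epsilon$ converge to an operator $M$, and the image of $M-L(r,x)$ lies in
$W$. By \eqref{eq:inv},
\begin{equation}\label{eq:same}
\Delta_{W'}(M,x)=\Delta_{W'}(L(r,x),x)\qquad\text{for every flat }W'\supseteq W .
\end{equation}
Lemma~\ref{lm:dom}(a) shows that $\det L_\epsilon$ has the sign of $\Delta_W(L(r,x),x)$ for
small $\epsilon$. These signs add up to $1$ by Lemma~\ref{lm:deg}, and one of them is negative.
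So at least two are positive. In particular, $f_\epsilon$ has at least three nondegenerate
steady states in $\PP$.

\smallskip
\emph{Step 4: the steady states with positive sign are fold-free.}
Let $(x,\eta)\in Z$ satisfy $\Delta_W(L(r,x),x)>0$. We define rate constants $r'$ from $r$ as
follows. For $e\in I$, add $\eta_ex^{-\alpha_e}$ to the forward constant if $\eta_e\ge0$, and
add $|\eta_e|x^{-\beta_e}$ to the backward constant if $\eta_e<0$. Then
\[
f(r',x)=f(r,x)+\sum_{e\in I}\eta_e\nu_e=0,
\]
and the image of $L(r',x)-L(r,x)$ lies in $W$.

Let $W'\supsetneq W$ be a flat. By the maximality of $W$, no flat containing $W'$ is critical.
So Lemma~\ref{lm:max} and \eqref{eq:inv} give
\[
\Delta_{W'}(L(r,x),x)=\Delta_{W'}(L(r',x),x)>0 .
\]
By \eqref{eq:same}, the hypothesis of Lemma~\ref{lm:dom}(b) holds. Hence $x_\epsilon$ is
fold-free for small $\epsilon$.

\smallskip
\emph{Step 5: the case $\dim W=d-1$.}
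By \eqref{eq:Leps}, $\epsilon L_\epsilon$ converges to a self-adjoint positive semidefinite
operator of rank $d-1$. For small $\epsilon$, the eigenvalues of $L_\epsilon$ therefore consist
of $d-1$ numbers with positive real part, closed under conjugation, and one further real
number. If $\det L_\epsilon>0$, the last eigenvalue is positive as well, and $x_\epsilon$ is
stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:max}, there is a critical flat. As there are finitely many flats, there is a
maximal one. Lemma~\ref{lm:two} gives three nondegenerate steady states in one class, two of
which are fold-free. The conclusion follows from Theorem~\ref{thm:crit} and
Lemma~\ref{lm:hopf}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
It suffices to exclude a Hopf ray. Under (i) or (ii), Lemma~\ref{lm:hopf} does this directly.
Assume (iii), and consider the value $t_0$ in that lemma. The eigenvalues of $\Jac_xf$ are
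those of $-L$ together with $s-d$ zeros. At $t_0$, they all have nonpositive real part, and
they include a number $i\omega\ne0$.

Let $H$ be a Metzler matrix with these eigenvalues. Choose $c>0$ such that $H+c\,\mathrm{Id}$
has nonnegative entries. By the Perron--Frobenius theorem, its spectral radius is an
eigenvalue, so it is at most $c$. But $c+i\omega$ is an eigenvalue of larger modulus, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rev}]
The added reactions do not change $S$. If their rate constants are small, the two nondegenerate
steady states persist by the implicit function theorem, as in \cite{JS}. In both cases, the new
network is weakly reversible and reversibly spanned, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{A test for bistability}\label{sec:bi}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(a) The flat $S$ is not critical. So a critical flat of dimension $d-1$ is maximal, and
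Lemma~\ref{lm:two} applies.

(b) Let $W$ be the flat with normal vector $w$, and let $\mathbf 1=(1,\dots,1)$. We first
define nonnegative rate constants $r^0$. Give the backward reaction of $e$ the constant
$1/(w\cdot\nu_e)$, and give the forward reaction of $k$ the constant $1/(w\cdot\nu_k)$. Their
total contribution to $f$ at $\mathbf 1$ lies in $W$. Cancel it by using reversible reactions
whose vectors lie in $W$, and set all other constants to zero. Then $f(r^0,\mathbf 1)=0$, and
\[
w\cdot L(r^0,\mathbf 1)\,w~=~-\sum_jr^0_j\,(w\cdot\nu_j)(w\cdot\alpha_j)
~=~w\cdot\beta_e-w\cdot\alpha_k~<~0 .
\]
Since $G$ is reversibly spanned, there is a positive vector $r^1$ with $f(r^1,\mathbf 1)=0$.
For $r=r^0+\tau r^1$ with small $\tau>0$, the point $\mathbf 1$ is a steady state, and
$\Delta_W(L(r,\mathbf 1),\mathbf 1)=w\cdot L(r,\mathbf 1)w/|w|^2<0$. So $W$ is critical, and
(a) applies.
\end{proof}

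\subsection{Multistationarity without bistability}

The networks $G_n$ are chosen so that the Jacobian determinant is nonpositive only near one
direction in the space of fluxes. Near that direction, both diagonal entries of the Jacobian
matrix are positive. We verify this in coordinates adapted to the construction.

Put $\delta=1/n$, and define
\begin{equation}\label{eq:data}
\begin{aligned}
y_1&=(-2-\delta,1),& y_2&=(-1,0),& y_3&=(1,0),& y_4&=(2+\delta,1),\\
g_1&=4(-4,-1),& g_2&=4(7,1),& g_3&=4(-5,1),& g_4&=4(2,-1),
\end{aligned}
\end{equation}
regarded as column vectors. Let
\[
T=n\begin{pmatrix}2&-1\\3&-1\end{pmatrix},\qquad \sigma=(42n,61n).
\]
The $e$-th reversible reaction in \eqref{eq:Gn} has $\alpha_e=Ty_e+\sigma$ and $\nu_e=Tg_e$.

At a steady state $x$, let $p_e>0$ and $q_e>0$ be the forward and backward fluxes of this
reaction, that is, its rate constants multiplied by $x^{\alpha_e}$ and $x^{\beta_e}$. The
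steady-state equation $\sum_e(p_e-q_e)g_e=0$ says that
\begin{equation}\label{eq:ab}
p-q~=~a\,(1,1,1,1)+b\,(-2,-1,1,2)\qquad\text{for some }a,b\in\R .
\end{equation}
Differentiating \eqref{eq:sys} gives $L=TAT^{\top}\diag(1/x)$, where
\begin{equation}\label{eq:A}
A=B+\sum_eq_e\,g_eg_e^{\top},\qquad B=-\sum_e(p_e-q_e)\,g_ey_e^{\top}.
\end{equation}
In particular, $\det L$ and $\det A$ have the same sign. From \eqref{eq:data} and
\eqref{eq:ab},
\begin{equation}\label{eq:B}
B=4\begin{pmatrix}-6\delta a+(6+4\delta)b&\ 2a-12b\\ (6+4\delta)b&\ 2a\end{pmatrix},
\qquad \det B=192\big((6+4\delta)b^2-\delta a^2\big).
\end{equation}
The formulas for $A$ and $B$ also make sense for $\delta=0$.

\begin{lemma}\label{lm:flux}
Let $0\le\delta\le1/4$, and let $p,q\in\R^4_{>0}$ satisfy \eqref{eq:ab}. If $\det A\le0$, then
\[
\delta>0,\qquad a>0,\qquad \sum_eq_e\le2\delta a,\qquad |b|\le\sqrt\delta\,a .
\]
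In particular, $p_e/a=1+O(\sqrt\delta)$ and $q_e/a=O(\delta)$, with absolute constants.
\end{lemma}

\begin{proof}
Let $w_k$ be the vector in the table below. The vector $4w_k$ is orthogonal to $g_k$ and has
the same length. Expanding the $2\times2$ determinant of \eqref{eq:A} gives
\[
\det A=\det B+16\sum_kq_kR_k,\qquad
R_k=w_k^{\top}\Big(B+\frac12\sum_eq_e\,g_eg_e^{\top}\Big)w_k .
\]
Since $\sum_e(p_e-q_e)g_e=0$, for any number $c_k$ we have
\begin{equation}\label{eq:R}
R_k=\sum_{e\ne k}(w_k\cdot g_e)\Big[p_e\big(c_k-w_k\cdot y_e\big)
+q_e\big(w_k\cdot(y_e+\tfrac12g_e)-c_k\big)\Big].
\end{equation}
The table lists our choice of $c_k$, together with the pairs
$\big(w_k\cdot y_e,\ w_k\cdot(y_e+\frac12g_e)\big)$ for $\delta=0$.
\[
\begin{array}{c|c|c|cccc}
k&w_k&c_k&e=1&e=2&e=3&e=4\\\hline
1&(1,-4)&0&&(-1,5)&(1,-17)&(-2,10)\\
2&(1,-7)&-4&(-9,-3)&&(1,-23)&(-5,13)\\
3&(1,5)&2&(3,-15)&(-1,23)&&(7,1)\\
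4&(1,2)&-1/2&(0,-12)&(-1,17)&(1,-5)&
\end{array}
\]
In row $k$, the number $c_k$ lies between the two members of every pair, at distance at least
$1/2$ from each. For $\delta\le1/4$, the members move by at most $1/4$. Also,
$|w_k\cdot g_e|\ge12$ for $e\ne k$. Hence the coefficient of every $p_e$ and $q_e$ in
\eqref{eq:R} is at least $3$, and
\begin{equation}\label{eq:low}
\det A~\ge~192\,(6b^2-\delta a^2)+48\sum_kq_k\sum_{e\ne k}(p_e+q_e).
\end{equation}

Suppose that $\det A\le0$. The last term of \eqref{eq:low} is positive, so $\delta>0$,
$a\ne0$ and $6b^2\le\delta a^2$. By \eqref{eq:ab}, the sum of $p_e-q_e$ over $e\in\{1,4\}$ is
$2a$, and so is the sum over $e\in\{2,3\}$. One of these two sets avoids $k$, so
$\sum_{e\ne k}(p_e+q_e)\ge2|a|$. Then \eqref{eq:low} gives $\sum_kq_k\le2\delta|a|$. If $a<0$,
we would have $q_1+q_4>2|a|$, which is impossible.
\end{proof}

\begin{lemma}\label{lm:limit}
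Let $F_0(u)=\sum_e\exp(y_e\cdot u)\,g_e$ for $u\in\R^2$, with $\delta=0$ in \eqref{eq:data}.
Then $0$ is the only zero of $F_0$, and the degree of $-F_0$ on any disc centered at $0$ is at
least $1$. For $\ell_1=(2,-1)$ and $\ell_2=(3,-1)$, we have $\ell_i^{\top}DF_0(0)\,\ell_i>0$.
\end{lemma}

\begin{proof}
At a zero, the vector $(\exp(y_e\cdot u))_e$ has the form of the right-hand side of
\eqref{eq:ab}. This means that
\[
\exp(u_2)\cosh2u_1=\cosh u_1,\qquad \exp(u_2)\sinh2u_1=2\sinh u_1 .
\]
So $\tanh2u_1=2\tanh u_1$, which forces $u_1=0$ and then $u_2=0$.

For $\tau>0$, consider
\[
F_0(u)+\tau\sum_e\big(\exp(y_e\cdot u)-\exp((y_e+g_e)\cdot u)\big)\,g_e .
\]
This map vanishes at $0$. At each of its zeros, the negative of its differential is a matrix
\eqref{eq:A} with $\delta=0$ and with positive $p$ and $q$. By Lemma~\ref{lm:flux}, this matrix
has positive determinant. Taking $\tau$ small shows that $-F_0$ has degree at least $1$ on the
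disc.

Finally, \eqref{eq:B} with $a=1$ and $b=\delta=0$ gives
$DF_0(0)=-8\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$. The two values of
$\ell_i^{\top}DF_0(0)\ell_i$ are $8$ and $16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $x=(1,1)$, with $p_e=1+\tau$ and $q_e=\tau$ for all $e$. This is a steady state with $a=1$
and $b=0$. By \eqref{eq:B}, $\det A<0$ for small $\tau>0$. It is not the only steady state,
because the degree is $1$ (Lemma~\ref{lm:deg}). So $G_n$ is multistationary, and it admits
three nondegenerate steady states by Theorem~\ref{thm:main}.

Now let $r$ be any rate constants for which $G_n$ has more than one steady state. By
Lemma~\ref{lm:deg}, some steady state $z$ has $\det A\le0$. Let $p$, $q$ and $a$ be its data,
and introduce the coordinates $u=T^{\top}\log(x/z)\in\R^2$. Then
\[
f(r,x)=a\,(x/z)^{\sigma}\,T\,F(u),\qquad
F(u)=\sum_e\Big(\frac{p_e}{a}\exp(y_e\cdot u)-\frac{q_e}{a}\exp((y_e+g_e)\cdot u)\Big)g_e .
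\]
Here $a>0$ by Lemma~\ref{lm:flux}, and $\det T>0$. So $F$ has a compact zero set, and
$\deg(-F)=1$. At a zero $u$ of $F$, with corresponding steady state $x$, we have
\begin{equation}\label{eq:JF}
\Jac_xf(r,x)=a\,(x/z)^{\sigma}\;T\,DF(u)\,T^{\top}\diag(1/x).
\end{equation}

By Lemma~\ref{lm:limit}, we can fix a closed disc $U$ centered at $0$, independent of $n$ and
$r$, on which $\ell_i^{\top}DF_0\,\ell_i>0$ for $i=1,2$. By Lemma~\ref{lm:flux}, the $C^1$
distance between $F$ and $F_0$ on $U$ is $O(\sqrt\delta)$, uniformly in $r$. Hence, for large
$n$, the map $F$ has no zero on $\partial U$, the degree of $-F$ on $U$ is at least $1$, and
\begin{equation}\label{eq:pos}
\ell_i^{\top}DF(u)\,\ell_i>0\qquad\text{for }u\in U,\ i=1,2 .
\end{equation}

We claim that all zeros of $F$ lie in $U$. Let $u$ be a zero with $\det(-DF(u))\le0$. The
forward fluxes at the corresponding steady state are proportional to $p_e\exp(y_e\cdot u)$.
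Applying Lemma~\ref{lm:flux} to this steady state and to $z$, we obtain
$(y_e-y_k)\cdot u=O(\sqrt\delta)$ for all $e$ and $k$. Since $y_3-y_2=(2,0)$ and
$y_4-y_3=(1+\delta,1)$, it follows that $u=O(\sqrt\delta)$. So $u\in U$ for large $n$. Thus
every zero outside $U$ is nondegenerate and contributes $+1$ to the degree of $-F$. The total
degree is $1$, and the degree on $U$ is at least $1$, so there is no such zero. This proves the
claim.

The rows of $T$ are $n\ell_1$ and $n\ell_2$. By \eqref{eq:JF} and \eqref{eq:pos}, every steady
state $x$ satisfies
\[
\tr\Jac_xf(r,x)~=~a\,n^2(x/z)^{\sigma}\sum_{i=1}^2\frac{\ell_i^{\top}DF(u)\,\ell_i}{x_i}~>~0 .
\]
Hence every steady state is unstable.
\end{proof}

\section{Summary}\label{sec:sum}

We have shown that a multistationary reversible network is bistable or oscillatory, and that
the second possibility can occur without the first, already with two species. For reversible
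networks without Hopf bifurcations, every criterion for multistationarity is therefore a
criterion for bistability.

The results have some limits. Theorem~\ref{thm:main} allows all positive rate constants, and it
does not assert that the periodic orbit is stable or that the Hopf bifurcation is
nondegenerate. Its proof uses the fact that speeding up a reversible reaction changes the
Jacobian matrix by a term of rank one. This fails for longer cycles, and we do not know whether
the theorem holds for all weakly reversible networks. Finally, the networks $G_n$ have large
stoichiometric coefficients. It remains open whether every multistationary reversible
bimolecular network is bistable.

\end{document}
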